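\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\head}[1]{\par\bigskip\medskip\centerline{\bf #1}\nobreak\medskip}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}\ }

\title{A short proof of Turaev's estimate for the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract} We give an elementary proof of Turaev's lower bound for the
Thurston norm in terms of homology over skew Laurent polynomial rings. A dual
surface is lifted to the infinite cyclic covering, and the components not
needed to separate the two ends are discarded. The first homology of the
covering relative to the remaining surface vanishes, and the bound follows.

{\bf AMS Classification} 57K31, 57M10, 57K20

{\bf Keywords} 3-manifolds, Thurston norm, skew fields, infinite cyclic
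coverings, twisted homology

\head{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
V.~Turaev's article [Tu2]. We prove the theorem in its original generality:
the skew field of coefficients, the boundary of the manifold and the non-zero
cohomology class are all arbitrary.

The quantity to be estimated was introduced in [Th]. If $Y$ is a finite
CW-space with components $Y_i$, put $\chi_-(Y)=\sum_i\max(-\chi(Y_i),0)$. Let
$M$ be a compact connected orientable 3-manifold. The Thurston norm
$\|\psi\|_T$ of a class $\psi\in H^1(M;\Z)$ is the least value of $\chi_-$ on
properly embedded oriented surfaces dual to $\psi$.

Homological lower bounds for this norm go back to Seifert's inequality
between the genus of a knot and the span of its Alexander polynomial.
C.~McMullen [McM] extended that inequality to 3-manifolds, and T.~Cochran [Co]
and S.~Harvey [Ha] found non-commutative versions. Turaev's theorem unifies
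these results. Bounds involving matrix representations were obtained later
by S.~Friedl and T.~Kim [FK1], [Fr1].

To state the theorem, let $K$ be a skew field with an automorphism $\alpha$.
Let $\Lambda=K[t^{\pm1};\alpha]=\bigoplus_{m\in\Z}t^mK$ be the ring of Laurent
polynomials with the commutation rule $at=t\alpha(a)$ for $a\in K$. Write
$\pi=\pi_1(M)$ and view $\psi$ as a homomorphism $\pi\to\Z$. If $\psi\ne0$,
then $\psi(\pi)=|\psi|\,\Z$ for a positive integer $|\psi|$, the divisibility
of $\psi$. A unital ring homomorphism $\varphi:\Z[\pi]\to\Lambda$ is
{\it compatible} with $\psi$ if $\varphi(\gamma)\in t^{\psi(\gamma)}K$ for all
$\gamma\in\pi$. We let $\pi$ act on the universal covering $\tilde M$ from the
right and on $\Lambda$, through $\varphi$, from the left. The homology
$H_*(M;\Lambda)$ of the complex $C_*(\tilde M)\otimes_{\Z[\pi]}\Lambda$ is then
a right vector space over $K$. Dimension over $K$ is denoted $\rk_K$.

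\sub{Theorem 1 {\rm (Turaev)}.} {\sl Let $M$ be a compact connected orientable
3-manifold and let $\varphi:\Z[\pi]\to\Lambda$ be compatible with a non-zero
class $\psi\in H^1(M;\Z)$. Assume that $\rk_KH_1(M;\Lambda)$ is finite. If the
group $\varphi(\pi)$ is not cyclic, then
\[
\|\psi\|_T\ge\rk_KH_1(M;\Lambda).\tag{0.1}
\]
If it is cyclic, then
\[
\|\psi\|_T\ge\max\bigl(\rk_KH_1(M;\Lambda)-\varepsilon_M|\psi|,\,0\bigr),
\tag{0.2}
\]
where $\varepsilon_M=1$ if $\partial M$ has a component of positive genus and
$\varepsilon_M=2$ if it has none.}

\medskip
The complement to this theorem given in [Tu2] comes out of the same
computation.

\sub{Theorem 2 {\rm (Turaev)}.} {\sl If the non-zero class $\psi$ is induced
by a fibration $M\to S^1$, then for every compatible $\varphi$ the rank of
$H_1(M;\Lambda)$ is finite and the bound of Theorem 1 is attained.}

\medskip
The difficulty in Theorem 1 is that a norm minimizing surface may have
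components on which the coefficients are untwisted. Each of them contributes
to $H_0$, and so spoils the comparison of $H_1$ with $\chi_-$. In [Tu2] the
surface is first transformed, by an iterative procedure, into a weighted
surface with connected complement. The untwisted components are then counted
over the field of quotients of $\Lambda$. A separate argument bounds $H_1$ by
means of a presentation matrix $A+tB$ and an inequality of Harvey.

The shortest later approach known to us is Friedl's [Fr2]. It is written for
commutative coefficients and empty or toroidal boundary, with the remark that
it adapts to Theorem 1. It also starts from Turaev's weighted surface, builds a
cell decomposition of $M$ around it, and computes the Reidemeister torsion as a
quotient of determinants. Over a skew field one needs in addition the field of
quotients of $\Lambda$, the Dieudonn\'e determinant, and the formula of [Fr1]
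expressing the degree of the torsion through ranks of homology.

The proof below involves no weights, localization, matrices or torsion. Its
only algebra is counting dimensions of vector spaces over $K$. We lift the
surface to the infinite cyclic covering $X$ and keep a minimal union $S$ of
its components separating the ends of $X$. By minimality, both sides of $S$
are connected. Each side therefore carries all the twisted homology of $X$ in
degrees $0$ and $1$, whence
\[
H_1(X,S)=0 .
\]
This one equality bounds $H_1(S)$ from below and $H_0(S)$ from above, which
is what the estimate of $-\chi(S)$ requires.

Several ingredients are borrowed. Translating a finite set of cycles towards
either end of $X$ is an idea of J.~Milnor [Mi]. It is used in [McM] and
[Tu2, Sect.~7.2] to bound untwisted $H_1$ once the dual surface or graph is
known to be connected; these are the earlier arguments closest to ours. The
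splitting of a surface into levels in Sect.~2.2 is Thurston's device for
proving homogeneity of the norm [Th]. The duality argument for $\partial M$ in
Sect.~3.2 is a variant of the one in [McM] and [Tu2, Sect.~4.4]. Lemma 1.2 is
the topological form of the familiar fact that a minimal edge cut divides a
connected graph into two connected parts. A separating union of components of
a surface is also extracted in [FK2, Sect.~3.2], for sutured manifolds. What
appears to be new is the use of a minimal cut in $X$ in place of the weighted
surface in $M$, and the resulting treatment of $H_0$ and $H_1$ in one step.

Sect.~1 and 2 contain one lemma each. Theorems 1 and 2 are proved in Sect.~3
and 4. In Sect.~5 we apply the same argument to 2-complexes and to matrix
representations.

\head{1. Minimal separating subspaces}

\sub{1.1. Two-sided subspaces.} We call a finite subcomplex $L$ of a CW-space
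{\it two-sided} if it has a closed collar $L\times[-1,1]$ in which
$L=L\times0$ and whose part $L\times(-1,1)$ is open in the ambient space. The
example needed for Theorem 1 is a compact orientable surface properly embedded
in a suitably triangulated orientable 3-manifold.

\sub{1.2. Lemma.} {\sl Let $L$ be a two-sided subspace of a connected CW-space
$X$. Let $A_-,A_+$ be non-empty connected sets lying in different components
of $X\setminus L$. Then there are connected subcomplexes $X_-\supset A_-$ and
$X_+\supset A_+$ such that $X_-\cup X_+=X$ and $X_-\cap X_+$ is a union of
components of $L$.}

\medskip
{\sl Proof.} Let $S$ be a minimal union of components of $L$ such that $A_-$
and $A_+$ lie in different components, $U_-$ and $U_+$, of $X\setminus S$. Let
$S_i$ be a component of $S$. By minimality, some path from $A_-$ to $A_+$
avoids $S\setminus S_i$. This path must meet $S_i$. It runs in $U_-$ before the
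first meeting and in $U_+$ after the last one. So one of the connected sets
$S_i\times(-1,0)$, $S_i\times(0,1)$ lies in $U_-$ and the other in $U_+$.

It follows that $U_-\cup S\cup U_+$ is open. Its complement is a union of
components of $X\setminus S$, hence is also open, hence is empty. Take
$X_\pm=U_\pm\cup S$.

\head{2. Twisted homology of the infinite cyclic covering}

In this section $M$ may be any finite connected CW-space, with $\pi$,
$\psi\neq0$ and a compatible $\varphi$ as in the introduction. Set $n=|\psi|$.

\sub{2.1. The covering and its local system.} Let $\pi'=\Ker\psi$. Then
$X=\tilde M/\pi'$ is a connected infinite cyclic covering of $M$. Since
$\varphi(\pi')\subset K\setminus\{0\}$, left multiplication makes $K$ a local
system on $X$. For subcomplexes $B\subset A\subset X$ with preimages
$\tilde B\subset\tilde A\subset\tilde M$, we write
\[
H_i(A,B)=H_i\bigl(C_*(\tilde A,\tilde B)\otimes_{\Z[\pi']}K\bigr),
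\qquad \beta_i(A)=\rk_KH_i(A).
\]
As with any local coefficients, $H_0(A,B)=0$ when $A$ is connected and $B$ is
non-empty. We record three formal properties.

\smallskip
(a) {\sl $\rk_KH_i(M;\Lambda)=n\,\beta_i(X)$.}

Put $\Lambda_0=\bigoplus_k t^{nk}K$. The map
$\Z[\pi]\otimes_{\Z[\pi']}K\to\Lambda_0$,
$\gamma\otimes a\mapsto\varphi(\gamma)a$, sends the summand indexed by
$\gamma\pi'$ bijectively onto $t^{\psi(\gamma)}K$. It is therefore an
isomorphism, and $H_i(M;\Lambda_0)=H_i(X)$. As a $(\Z[\pi],K)$-bimodule,
$\Lambda$ is the direct sum of the $\Lambda_0t^j$ with $0\le j<n$. Right
multiplication by $t^j$ is a $\pi$-equivariant $\alpha^j$-semilinear bijection
$\Lambda_0\to\Lambda_0t^j$, so all $n$ summands give homology of the same rank.

\smallskip
(b) {\sl If $H_1(X,A)=0$, then $H_1(X,\tau A)=0$ for every deck transformation
$\tau$ of $X$.}

Let $\tau$ be induced by $\gamma\in\pi$. The formula
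$c\otimes a\mapsto c\gamma\otimes\varphi(\gamma)^{-1}a\,t^{\psi(\gamma)}$
is well defined on $C_*(\tilde M)\otimes_{\Z[\pi']}K$, because $\gamma$
normalizes $\pi'$. It gives an additive automorphism of this complex which
carries the chains of $A$ onto those of $\tau A$.

\smallskip
(c) {\sl If $\varphi(\pi)$ is cyclic, then the local system is trivial and
$\beta_0(X)=1$. Otherwise $\beta_0(X)=0$.}

The degree in $t$ maps $\varphi(\pi)$ onto $n\Z$ with kernel $\varphi(\pi')$.
So $\varphi(\pi)$ is cyclic exactly when $\varphi(\pi')=1$. Now $H_0(X)$ is the
quotient of $K$ by the sum of the subspaces $(\varphi(\gamma)-1)K$ with
$\gamma\in\pi'$, and such a subspace equals $K$ as soon as
$\varphi(\gamma)\ne1$.

\sub{2.2. Levels.} Let $Y\subset M$ be a two-sided subspace dual to $\psi$.
This means that, for suitably directed collars, $\psi$ is induced by the map
$f:M\to\R/\Z$ equal to $s/2$ at $(y,s)\in Y\times[-1,1]$ and to $1/2$
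elsewhere. Lift $f$ to a function $h:X\to\R$, and let $\tau$ be the generator
of the deck group such that $h\tau=h+n$. By a {\it level} we mean a set
$h^{-1}(j)$ with $j\in\Z$.

The preimage of $Y$ in $X$ is $h^{-1}(\Z)$, and each $\tau$-orbit in it has
exactly one point with $0\le h<n$. Hence the union of the $n$ levels
$h^{-1}(0),\dots,h^{-1}(n-1)$ projects homeomorphically onto $Y$. In
particular the levels are two-sided subspaces of $X$, and one of them, $L$,
satisfies
\[
n\,\chi_-(L)\le\chi_-(Y).\tag{2.1}
\]

\sub{2.3. Lemma.} {\sl If $\beta_1(X)$ is finite, then there is a union $S$ of
components of $L$ such that $H_1(X,S)=0$. Consequently
\[
\beta_1(S)\ge\beta_1(X),\qquad\beta_0(S)\le\beta_0(X).\tag{2.2}
\]
Moreover, $S$ meets every connected subset of $X$ on which $h$ is unbounded
both from above and from below.}

\medskip
{\sl Proof.} Pick a vertex $x\in X$. The rank of $H_1(X,x)$ is at most
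$\beta_1(X)+\beta_0(x)$, so this space is spanned by finitely many relative
cycles. Choose a finite connected subcomplex $C\subset X$ containing their
supports, the points $x$ and $\tau x$, and a lift of each cell of $M$. Then
$H_1(C,x)\to H_1(X,x)$ is onto and $H_0(C,x)=0$, so that $H_1(X,C)=0$. By
2.1(b), $H_1(X,\tau^iC)=0$ for all $i\in\Z$.

The sets $A_\pm=\bigcup_{i\ge k}\tau^{\pm i}C$ are connected, since $C$ meets
$\tau C$. Take $k$ so large that, with respect to $h$, the set $A_-$ lies
strictly below $L$ and $A_+$ strictly above it. Let $X_\pm\supset A_\pm$ be
given by Lemma 1.2 and put $S=X_-\cap X_+$. As $X_\pm$ is connected, both
outer terms of the exact sequence
\[
H_1(X,\tau^{\pm k}C)\to H_1(X,X_\pm)\to H_0(X_\pm,\tau^{\pm k}C)
\]
are zero. Every cell outside $S$ lies in exactly one of $X_-,X_+$, and
therefore
\[
H_1(X,S)=H_1(X,X_-)\oplus H_1(X,X_+)=0 .
\]
Thus $H_1(S)\to H_1(X)$ is surjective and $H_0(S)\to H_0(X)$ is injective,
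which gives (2.2).

The complement of $A_-\cup A_+$ is covered by finitely many translates of $C$.
So a set on which $h$ is unbounded in both directions meets both $A_-$ and
$A_+$. If it is connected, it must meet $X_-\cap X_+=S$.

\head{3. Proof of Theorem 1}

\sub{3.1.} Choose a surface $Y$ dual to $\psi$ with $\chi_-(Y)=\|\psi\|_T$,
and triangulate $M$ so that $Y$ is a subcomplex. By 2.1(a), $\beta_1(X)$ is
finite. Let $S\subset L$ be as in (2.1) and Lemma 2.3. We have
$\chi_-(L)\ge\chi_-(S)\ge-\chi(S)=\beta_1(S)-\beta_0(S)-\beta_2(S)$.
Multiplying by $n$ and using (2.1), (2.2) and 2.1(a), we get
\[
\|\psi\|_T\ \ge\ \rk_KH_1(M;\Lambda)-n\bigl(\beta_0(S)+\beta_2(S)\bigr).
\tag{3.1}
\]

The coefficients of a twisted 2-cycle on a connected oriented triangulated
surface form a parallel section of the local system, and this section is zero
if the surface has boundary. So a component of $S$ has $\beta_2=0$ unless it
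is closed and the local system is trivial on it, in which case
$\beta_2=\beta_0=1$. Hence
\[
\beta_2(S)\le\beta_0(S)\le\beta_0(X).
\]
In view of 2.1(c), inequality (3.1) gives (0.1) when $\varphi(\pi)$ is not
cyclic. Since $\|\psi\|_T\ge0$, it also gives (0.2) when $\varepsilon_M=2$.

\sub{3.2.} There remains the case where $\varphi(\pi)$ is cyclic and
$\partial M$ has a component $T$ of positive genus. The local system is now
trivial, so $\beta_0(S)\le1$ means that $S$ is connected. It is enough to show
that $S$ meets $\partial X$, for then $\beta_2(S)=0$ and (3.1) gives (0.2) with
$\varepsilon_M=1$.

We claim that $\psi|_T\ne0$. Otherwise $T$ lifts to infinitely many closed
components of $\partial X$. Let $T_r$ be the union of $r$ of them. Let $F$ be
the prime field of $K$, so that the ordinary homology $H_1(X;F)$ has dimension
$\beta_1(X)$. If a 1-cycle $a$ in $T_r$ bounds a 2-chain $D$ in $X$, then its
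intersection number in $T_r$ with a 1-cycle $b$ equals $\pm D\cdot b$, computed
in $X$, and so vanishes when $b$ also bounds in $X$. Thus the kernel of
$H_1(T_r;F)\to H_1(X;F)$ is isotropic for the non-degenerate intersection form
of $T_r$. Therefore $\beta_1(X)\ge\frac12\dim_FH_1(T_r;F)\ge r$ for all $r$,
which is absurd.

So $T$ contains a loop on which $\psi$ is non-zero. Repeat this loop
indefinitely in both directions and lift it to $X$. We obtain a connected
subset of $\partial X$ on which $h$ is unbounded from above and from below. By
Lemma 2.3 it meets $S$. Theorem 1 is proved.

\head{4. Proof of Theorem 2}

The fibration lifts to a fibration $X\to\R$. Hence $X=L\times\R$ for a compact
connected surface $L$, and the fiber of $M\to S^1$ consists of $n$ copies of
$L$. By 2.1(a), $\rk_KH_1(M;\Lambda)=n\beta_1(L)$ is finite, and
\[
\|\psi\|_T\le n\chi_-(L)=
\max\bigl(\rk_KH_1(M;\Lambda)-n(\beta_0(L)+\beta_2(L)),\,0\bigr).
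\]
If $\varphi(\pi)$ is not cyclic, then
$\beta_2(L)\le\beta_0(L)=\beta_0(X)=0$. If it is cyclic, then the local system
is trivial and $\beta_0(L)+\beta_2(L)=\varepsilon_M$, because $\partial M$
consists of tori and is empty exactly when $L$ is closed. In both cases we
have the reverse of the inequality in Theorem 1.

\head{5. Two related estimates}

\sub{5.1. 2-complexes.} Let $M$ be a finite connected 2-complex, let $\varphi$
be compatible with $\psi\ne0$, and suppose that $\rk_KH_1(M;\Lambda)$ is
finite. Put $\delta=1$ if $\varphi(\pi)$ is cyclic and $\delta=0$ otherwise.
Then every two-sided graph $Y\subset M$ dual to $\psi$ satisfies
\[
\chi_-(Y)\ge\rk_KH_1(M;\Lambda)-\delta\,|\psi| .
\]
This is the inequality of [Tu2, Theorem 7.2]. Indeed, $S$ is now a graph, so
(2.1) and (2.2) give
$\chi_-(Y)\ge-n\chi(S)\ge n(\beta_1(X)-\beta_0(X))$, and we apply 2.1(a) and
2.1(c).

\sub{5.2. Matrix representations.} Let $M$ be again a compact connected
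orientable 3-manifold, and let $\varphi:\pi\to GL_d(\Lambda)$ be a
representation with $\varphi(\gamma)\in t^{\psi(\gamma)}GL_d(K)$ for all
$\gamma$, where $\psi\neq0$. If the ranks $r_i=\rk_KH_i(M;\Lambda^d)$ are
finite, then
\[
d\,\|\psi\|_T\ge r_1-r_0-r_2.\tag{5.1}
\]
This is the homological form of the bounds in [FK1, Theorem 1.1] and
[Fr1, Theorem 1.2].

To prove it, use the local system $K^d$ on $X$. Properties 2.1(a), 2.1(b) and
Lemma 2.3 hold with the same proofs. The coefficients of a relative 3-cycle of
$(X,S)$ form a parallel section over each of the two connected manifolds
$X_\pm\setminus S$. The cycle is a finite chain, while $X_\pm$ has infinitely
many tetrahedra, so both sections are zero. Thus $H_3(X,S)=0$ and
$\beta_2(S)\le\beta_2(X)$. Together with (2.2) this gives
\[
-d\,\chi(S)=\beta_1(S)-\beta_0(S)-\beta_2(S)
\ge\beta_1(X)-\beta_0(X)-\beta_2(X).
\]
For a norm minimizing $Y$ we have $\|\psi\|_T\ge-n\chi(S)$, and (5.1) follows
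from 2.1(a).

\head{Bibliography}

\begingroup\parindent=0pt\parskip=4pt

[Co] T. Cochran, {\it Noncommutative knot theory}, Algebr. Geom. Topol. 4
(2004), 347--398.

[Fr1] S. Friedl, {\it Reidemeister torsion, the Thurston norm and Harvey's
invariants}, Pacific J. Math. 230 (2007), 271--296.

[Fr2] S. Friedl, {\it Twisted Reidemeister torsion, the Thurston norm and
fibered manifolds}, Geom. Dedicata 172 (2014), 135--145; arXiv:1301.6844.

[FK1] S. Friedl, T. Kim, {\it The Thurston norm, fibered manifolds and twisted
Alexander polynomials}, Topology 45 (2006), 929--953.

[FK2] S. Friedl, T. Kim, {\it Taut sutured manifolds and twisted homology},
arXiv:1209.0254.

[Ha] S. Harvey, {\it Higher-order polynomial invariants of 3-manifolds giving
lower bounds for the Thurston norm}, Topology 44 (2005), 895--945.

[McM] C. McMullen, {\it The Alexander polynomial of a 3-manifold and the
Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002),
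153--171.

[Mi] J. Milnor, {\it Infinite cyclic coverings}, Conference on the Topology of
Manifolds, Prindle, Weber and Schmidt, Boston, 1968, 115--133.

[Th] W. Thurston, {\it A norm for the homology of 3-manifolds}, Mem. Amer.
Math. Soc. 59 (1986), no. 339, 99--130.

[Tu2] V. Turaev, {\it A homological estimate for the Thurston norm},
arXiv:math/0207267 (2002).

\endgroup
\end{document}
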